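\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\myin}{\mathrm{in}}
\newcommand{\myout}{\mathrm{out}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\Exp}{Exp}

\title{Private All-Pairs Shortest Path Distances:\\ Short Proofs without Sampling or Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ghazi, Kumar, Manurangsi, and Nelson proved that all distances in an $n$-vertex graph with private edge weights can be released with error $\tilde{O}(n^{2/3}/\eps)$ under $\eps$-differential privacy (DP) and $\tilde{O}(\sqrt{n}/\eps)$ under $(\eps,\delta)$-DP, and that error $\Omega(n^{1/6})$ is unavoidable. We give short proofs of all three bounds.

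Our algorithm adds noise to every edge and to every distance, and then computes shortest paths. It samples no vertices, and in the $\eps$-DP case it has no parameter to tune. The noise on the distances is huge but almost one-sided, so the shortest path computation finds the few accurate values by itself. Our lower bound replaces discrepancy theory by one singular value decomposition and H\"older's inequality, and it holds for every $\eps$.
\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS06} limits what the output of a computation can reveal about a small change in its input. Sealfon~\cite{Sea16} introduced a model of DP for data such as road networks, where everyone knows the map and only the travel times are sensitive.

In this model a graph $G=(V,E)$ on $n$ vertices is public, and its nonnegative edge weights $w$ are private. Two weight vectors are \emph{neighbors} if $\|w-w'\|_1\le 1$. The \emph{all-pairs shortest path distances (APSD)} problem asks for an estimate of $\dist_w(u,v)$ for every $u,v\in V$. We call the output \emph{$\alpha$-accurate} if every estimate is within $\alpha$ of the truth.

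There are two obvious $\eps$-DP algorithms. Adding noise to each edge gives error $\tilde{O}(n/\eps)$, and adding noise to each distance gives error $\tilde{O}(n^2/\eps)$. Sealfon asked whether error $o(n)$ is possible. Ghazi, Kumar, Manurangsi, and Nelson~\cite{GKMN22} showed that it is, as did the independent works~\cite{CNX22,FLL22}. All three sample a small set of vertices that hits the long shortest paths, and release only the distances within that set. This suggests a question:
\begin{quote}
{\sl Do the two obvious algorithms, run side by side with suitable noise, already give sublinear error?}
\end{quote}

\subsection{Our Results}

They do, and this gives a new proof of the two main upper bounds of~\cite{GKMN22}.

\begin{theorem}\label{thm:pure}
For every $\eps>0$, APSD has an $\eps$-DP algorithm that is $O(n^{2/3}\log n/\eps)$-accurate with probability at least $1-2/n$.
\end{theorem}

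\begin{theorem}\label{thm:apx}
For every $\eps,\delta\in(0,1)$, APSD has an $(\eps,\delta)$-DP algorithm that is $O\big(\sqrt{n}\,\log n\,\log^{1/4}(2/\delta)/\eps\big)$-accurate with probability at least $1-2/n$.
\end{theorem}

These imply Theorems~1 and~2 of~\cite{GKMN22}, including the explicit logarithmic factors given in the body of that paper. Theorem~\ref{thm:pure} improves their factor $\log^{4/3}n$ to $\log n$.

We also reprove their lower bound, which they state for sufficiently small $\eps$ and $\delta$~\cite[Theorem~3]{GKMN22}.

\begin{theorem}\label{thm:lb}
Let $\eps,\delta,\beta\ge 0$ with $\gamma:=1-\beta-\delta>0$. For every $n\ge 16$ there is an $n$-vertex graph on which any $(\eps,\delta)$-DP algorithm that is $\alpha$-accurate with probability at least $1-\beta$ has
\[
\alpha\ \ge\ \gamma^{3/2}e^{-\eps}\,n^{1/6}/13 .
\]
\end{theorem}

The condition $\beta+\delta<1$ is needed, because publishing the exact distances with probability $\delta$, and nothing otherwise, is $(0,\delta)$-DP.

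The only results about privacy that we quote are the Laplace mechanism and the composition theorems. The exponents above are not new, and better ones are now known (Section~\ref{sec:related}). Our contribution is the proofs.

\subsection{Technical Overview}

\paragraph{Algorithms.}
Join every pair of vertices by a \emph{shortcut} whose weight is their distance plus exponential noise of mean about $n^2/\eps$. Such noise is always positive, so it is not private on its own. It becomes private once we add a single Laplace variable of scale about $1/\eps$, shared by all shortcuts.

A typical shortcut is now far too heavy to be useful. But it does no harm, since a shortest path simply avoids it. Moreover, $t^2$ shortcuts join the first $t$ vertices of a long path to its last $t$ vertices, and the least of $t^2$ exponential variables is $t^2$ times smaller than a typical one. Walking to that shortcut along noisy edges, and onward from it, gives total error about $(t+n^2/t^2)/\eps$. This is $O(n^{2/3}/\eps)$ at $t=n^{2/3}$. The number $t$ appears only in the analysis. For $(\eps,\delta)$-DP we draw the shortcuts several times.

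\paragraph{Lower Bound.}
As in~\cite{GKMN22}, we make some distances equal to the entries of $Az$, up to known offsets, where $z$ is private and $A$ is a point-line incidence matrix. Rotating an estimate of $Az$ gives an estimate of $Cz$, where $C=(A^{\top}A)^{1/2}$, with the same Euclidean error. Someone who knows all of $z$ except $z_p$ can read off $z_p$ from $(Cz)_p$, so privacy forces the error to be of order at least $C_{pp}$. H\"older's inequality shows that $C_{pp}=\Omega(n^{1/6})$.

\subsection{Related Work}\label{sec:related}

\paragraph{Earlier proofs of the upper bounds.}
The proofs in~\cite{GKMN22} and~\cite{CNX22}, later merged in~\cite{CGK23}, combine a random hitting set, hop-bounded distances, and an estimator that minimizes over three-part routes. To obtain its logarithmic factors, \cite{GKMN22} also uses the special mechanisms of~\cite{SU16,GKM21}.

The simplest earlier proof that we know, and the closest to ours, is that of Fan, Li, and Li~\cite{FLL22} for $(\eps,\delta)$-DP. They put shortcuts on a random vertex set, bias all noise upward, and output the distances of the resulting graph. Their error is $O(\sqrt{n}\log^2 n\sqrt{\log(1/\delta)}/\eps)$. We keep their use of a synthetic graph with biased noise (the bias goes back to~\cite{Sea16}). We also keep the idea, common to all these works, of jumping from near the start of a path to near its end. We remove the vertex sample, the choice of its size, and the hitting set lemma. In their place is a different noise distribution, whose privacy follows from one change of variables. That change of variables is modeled on the analysis of the sparse vector technique~\cite[Section~3.6]{DR14}, where one shared noise variable also absorbs a unit change in many queries. Exponential noise without a shared term has been used under a weaker notion of privacy~\cite{DKH17}.

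\paragraph{Earlier proofs of the lower bound.}
The proof in~\cite{GKMN22} starts from the discrepancy bound of Chazelle and Lvov~\cite{CL01}. It extends this bound to partial colorings using the Szemer\'edi--Trotter theorem and the Lovett--Meka theorem, and then applies a reconstruction theorem of Muthukrishnan and Nikolov~\cite{MN12}. We use none of these four results, but we borrow several ideas. Replacing a point by a private edge is from~\cite{GKMN22}. Our point-line system is a cyclic version of Elekes's grid, and forcing straight paths by convex costs is familiar from distance preservers~\cite{CE06}. Comparing second and fourth moments of singular values is the idea behind the trace bound of~\cite{CL01}; for its H\"older form, see e.g.~\cite{AT26}. Spectral lower bounds for private linear queries appear in~\cite{NTZ13,HUU23}.

\paragraph{Stronger bounds.}
Bodwin et al.~\cite{BDG24} raised the lower bound to $\tilde{\Omega}(n^{1/4})$, again through discrepancy. Fan, Liu, and Zou~\cite{FLZ26} obtained error $n^{1/3+o(1)}/\eps$ under $(\eps,\delta)$-DP when neighbors differ on one edge. Tofighi Mohammadi and Ebrahimi~\cite{TE26} obtained $\tilde{O}(\sqrt{n}/\eps)$ under $\eps$-DP and $\tilde{O}(n^{1/3}/\eps)$ under $(\eps,\delta)$-DP, and reproved the $\tilde{\Omega}(n^{1/4})$ bound using restricted invertibility. These algorithms add private edge selection and recursion on top of the hitting set argument. The bounds of~\cite{TE26} also supersede the results of~\cite{GKMN22} on multiplicative approximation, which we do not revisit.

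\section{Background}

We write $[m]=\{1,\dots,m\}$. Graphs are undirected and simple, with $n\ge2$. We assume that $G$ is connected; otherwise, just omit the shortcuts between different components. Between neighboring inputs the weight of each simple path changes by at most $1$, and therefore so does each distance.

\begin{definition}[Differential Privacy]
A randomized algorithm $\cM$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cM(w)\in S]\le e^{\eps}\Pr[\cM(w')\in S]+\delta$ for all neighbors $w,w'$ and all measurable sets $S$. It is \emph{$\eps$-DP} if this holds with $\delta=0$.
\end{definition}

Let $\Lap$ denote the distribution with density $\frac12e^{-|x|}$ on $\R$, and $\Exp$ the one with density $e^{-y}$ on $[0,\infty)$. All noise variables below are independent. We use these standard facts.

\begin{theorem}[\cite{DMNS06,DRV10}; see~\cite{DR14}]\label{thm:tools}
\leavevmode
\begin{enumerate}
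\item[(i)] \emph{Laplace mechanism.} Releasing $w_e+X_e/\eps$ for all $e\in E$, where $X_e\sim\Lap$, is $\eps$-DP.
\item[(ii)] \emph{Basic composition.} Any function of the outputs of an $(\eps_1,\delta_1)$-DP algorithm and an independent $(\eps_2,\delta_2)$-DP algorithm is $(\eps_1+\eps_2,\delta_1+\delta_2)$-DP.
\item[(iii)] \emph{Advanced composition.} For $\delta\in(0,1)$, any $r$ independent $\eta$-DP algorithms are together $\big(\eta\sqrt{2r\ln(1/\delta)}+r\eta(e^{\eta}-1),\,\delta\big)$-DP. In particular, they are $(\eps,\delta)$-DP if $\eps<1$ and $\eta=\eps/\big(3\sqrt{r\ln(e/\delta)}\big)$.
\end{enumerate}
\end{theorem}

\section{Algorithm}

Throughout this section, $L:=3\ln n$.

\subsection{One-Sided Output Perturbation}

A \emph{round} with privacy parameter $\eta$ draws one variable $X\sim\Lap$, and a variable $Y_{ab}\sim\Exp$ for each of the $\binom n2$ pairs $\{a,b\}$ of vertices. For every pair it outputs
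\begin{equation}\label{eq:round}
\dist_w(a,b)+\frac{2}{\eta}\left(L+X+n^2\,Y_{ab}\right).
\end{equation}

\begin{lemma}\label{lem:round}
A round is $\eta$-DP.
\end{lemma}

\begin{proof}
Let $w,w'$ be neighbors. Noise $(X,Y)$ on input $w$ gives the same output as noise $(X',Y')$ on input $w'$, where
\[
X'=X-\frac{\eta}{2},\qquad
Y'_{ab}=Y_{ab}+\frac{\eta}{2n^2}\big(1+\dist_w(a,b)-\dist_{w'}(a,b)\big).
\]
This translation raises each $Y_{ab}$ by an amount in $[0,\eta/n^2]$. So it maps the support of the noise into itself, and its $\ell_1$-length is at most $\eta/2+\binom n2\eta/n^2\le\eta$. On its support the noise has density $\frac12e^{-\|(X,Y)\|_1}$. Hence any set of outputs is at least $e^{-\eta}$ times as likely under $w'$ as under $w$.
\end{proof}

\subsection{Adding Every Shortcut}

Given $\eta>0$ and a number of rounds $r\in[n]$, the algorithm builds a multigraph $H$ on $V$:
\begin{itemize}
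\item Include each edge $e\in E$ with weight $w_e+\frac{2}{\eps}(L+X_e)$, where $X_e\sim\Lap$.
\item Run $r$ rounds. In each, add a \emph{shortcut} of weight~\eqref{eq:round} between every pair $\{a,b\}$.
\item Replace any negative weight by $0$, and output the distances $\dist_H$.
\end{itemize}

\begin{lemma}\label{lem:accuracy}
For every integer $t\ge1$, with probability at least $1-2/n$, all $u,v\in V$ satisfy
\[
0\ \le\ \dist_H(u,v)-\dist_w(u,v)\ \le\ L\left(\frac{8t}{\eps}+\frac{4}{\eta}+\frac{2n^2}{\eta\,rt^2}\right).
\]
\end{lemma}

\begin{proof}
There are at most $n^2$ Laplace variables, and each lies outside $[-L,L]$ with probability $e^{-L}=n^{-3}$. Next, fix a simple shortest path in $(G,w)$ for each pair $u,v$. If it has at least $2t$ vertices, then $rt^2$ shortcuts join its first $t$ vertices to its last $t$ vertices. The probability that all of them have $Y_{ab}>L/(rt^2)$ is again $e^{-L}$. With probability at least $1-2/n$, none of these bad events occurs.

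In that case no edge of $H$ weighs less than the true distance between its endpoints, which gives the first inequality. For the second, follow the fixed path from $u$ to $v$. If it has at least $2t$ vertices, skip its middle by a shortcut with $Y_{ab}\le L/(rt^2)$. This route uses fewer than $2t$ edges of $G$, each with error at most $4L/\eps$, and at most one shortcut, with error at most $\frac2\eta\big(2L+n^2L/(rt^2)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Use one round, with $\eta=\eps/2$. The noisy edges and the round are each $(\eps/2)$-DP, so the algorithm is $\eps$-DP. Now apply Lemma~\ref{lem:accuracy} with $t=\lceil n^{2/3}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Let $\Lambda=\ln(e/\delta)$. We may assume $\Lambda\le n^2$, since otherwise Theorem~\ref{thm:pure} is stronger. Use $r=\lceil n/\sqrt{\Lambda}\rceil$ rounds, with $\eta=\eps/(6\sqrt{r\Lambda})$. By advanced composition the rounds are together $(\eps/2,\delta)$-DP, so the algorithm is $(\eps,\delta)$-DP. For $t=\lceil\sqrt{n}\,\Lambda^{1/4}\rceil$ we have $rt^2\ge n^2$ and $r\Lambda\le 2t^2$. Hence $1/\eta\le 9t/\eps$, and Lemma~\ref{lem:accuracy} bounds the error by $62\,tL/\eps$.
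\end{proof}

\section{Lower Bound}

We now prove Theorem~\ref{thm:lb}.

\subsection{From Lines to Shortest Paths}

Fix an integer $k\ge2$. Our \emph{points} are the elements of $\cP=\{0,\dots,k-1\}\times\Z_{k^2}$. For each slope $a\in\{0,\dots,k-1\}$ and each $b\in\Z_{k^2}$ there is a \emph{line} $\{(i,\,ai+b):0\le i<k\}$. Let $A$ be the $k^3\times k^3$ incidence matrix, with a row for each line and a column for each point.

\begin{lemma}\label{lem:graph}
There is a connected graph on $2k^3$ vertices, with weights $w(z)$ for $z\in[0,1]^{\cP}$, such that $\|w(z)-w(z')\|_1=\|z-z'\|_1$ and the following holds. For each line $\ell$ there are vertices $u_\ell,v_\ell$ and a number $\kappa_\ell$, all independent of $z$, with
\[
\dist_{w(z)}(u_\ell,v_\ell)=\kappa_\ell+(Az)_\ell .
\]
\end{lemma}

\begin{proof}
For each point $p$, join two vertices $p^{\myin},p^{\myout}$ by an edge of weight $z_p$. For each point $(i,j)$ with $i<k-1$ and each \emph{step} $s\in\{0,\dots,k-1\}$, join $(i,j)^{\myout}$ to $(i+1,j+s)^{\myin}$ by a \emph{link} of weight $k^4+ks^2$. Steps $0$ and $1$ already make the graph connected.

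Let $\ell$ have slope $a$. Let $u_\ell$ be the in-vertex of its first point and $v_\ell$ the out-vertex of its last. The path along $\ell$ weighs $\kappa_\ell+(Az)_\ell\le\kappa_\ell+k$, where $\kappa_\ell=(k-1)(k^4+ka^2)$. We check that every other simple path from $u_\ell$ to $v_\ell$ weighs at least $\kappa_\ell+k$.

A path with $k$ or more links weighs at least $k^5\ge\kappa_\ell+k$. Any remaining path has exactly $k-1$ links, all traversed forward, with steps $s_1,\dots,s_{k-1}$. The numbers $\sum_i s_i$ and $(k-1)a$ are congruent modulo $k^2$ and lie in $[0,k^2)$, so they are equal. The links therefore weigh $\kappa_\ell+k\sum_i(s_i-a)^2$ in total. This is at least $\kappa_\ell+k$ unless the path follows $\ell$.
\end{proof}

\subsection{Lower Bound via the Matrix Square Root}

Let $C$ be the positive semidefinite square root of $A^{\top}A$.

\begin{lemma}\label{lem:diag}
Every point $p$ satisfies $C_{pp}\ge\sqrt{k/2}$.
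\end{lemma}

\begin{proof}
The entry $(C^2)_{pq}=(A^{\top}A)_{pq}$ counts the lines through $p$ and $q$. Each point lies on $k$ lines, and each line has $k$ points. Two distinct points share at most one line: if $(i,j)$ and $(i',j')$ with $i<i'$ lie on a line of slope $a$, then $a(i'-i)$ is the residue of $j'-j$ in $[0,k^2)$, which determines the line. Hence
\[
(C^2)_{pp}=k,\qquad (C^4)_{pp}=\sum_q (C^2)_{pq}^2=k^2+k(k-1)\le 2k^2 .
\]
By the spectral theorem there are $\mu_i,\sigma_i\ge0$ with $(C^m)_{pp}=\sum_i\mu_i\sigma_i^m$ for all $m\ge1$. H\"older's inequality then gives $(C^2)_{pp}^3\le C_{pp}^2\,(C^4)_{pp}$, so $C_{pp}^2\ge k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $k=\lfloor(n/2)^{1/3}\rfloor$, and pad the graph of Lemma~\ref{lem:graph} to $n$ vertices with pendant edges of weight $0$. Running the given algorithm on $w(z)$ and subtracting the numbers $\kappa_\ell$ yields an $(\eps,\delta)$-DP algorithm $\cM$ on $[0,1]^{\cP}$. For every $z$, it satisfies $\|\cM(z)-Az\|_\infty\le\alpha$ with probability at least $1-\beta$.

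The singular value decomposition gives an orthogonal matrix $Q$ with $QA=C$. Define
\[
g_p(y,z):=\frac{(Qy-Cz)_p}{C_{pp}},\qquad \tau:=\frac{\gamma e^{-\eps}}{4}.
\]
Draw $z\in[0,1]^{\cP}$ and $p\in\cP$ uniformly and independently. We bound $\pi:=\Pr\big[|g_p(\cM(z),z)|\le\tau\big]$ from both sides.

\emph{Accuracy.} Suppose that $\|y-Az\|_\infty\le\alpha$. Then $\|Qy-Cz\|_2^2=\|y-Az\|_2^2\le k^3\alpha^2$. By Lemma~\ref{lem:diag}, the average of $g_p(y,z)^2$ over the $k^3$ points is at most $2\alpha^2/k$. Markov's inequality now gives
\[
\pi\ \ge\ 1-\beta-\frac{2\alpha^2}{k\tau^2}.
\]

\emph{Privacy.} Let $z'$ be $z$ with coordinate $p$ set to $0$, so that $z$ and $z'$ are neighbors. We have $g_p(\cM(z'),z)=g_p(\cM(z'),z')-z_p$, where $z_p$ is uniform on $[0,1]$ and independent of the first term. So this quantity lies in $[-\tau,\tau]$ with probability at most $2\tau$. Applying the definition of DP for each fixed $z$ and $p$, and then averaging, we get
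\[
\pi\ \le\ e^{\eps}\cdot2\tau+\delta\ =\ \gamma/2+\delta .
\]

Together the two bounds give $2\alpha^2/(k\tau^2)\ge\gamma/2$, that is, $\alpha\ge\gamma^{3/2}e^{-\eps}\sqrt{k}/8$. Since $k\ge\frac12(n/2)^{1/3}$, the theorem follows.
\end{proof}

\section{Discussion and Open Questions}

Sublinear error for APSD needs no choice of which distances to release. It is enough to release all of them with noise that almost never underestimates, and to let a shortest path computation choose among them.

Lemma~\ref{lem:round} uses only that each distance has sensitivity one. The stronger algorithms of~\cite{FLZ26,TE26} use more: the many distances that depend on one edge can be recovered from the distances to its endpoints. It would be interesting to build this fact into the noise, and so reach error $\tilde{O}(\sqrt{n}/\eps)$ under $\eps$-DP by an argument as short as the one here. Under $(\eps,\delta)$-DP, the right exponent for general graphs is known only to lie between $1/4$ and $1/3$.

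\end{document}
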